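\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{mainteoA}{Theorem A}
\newtheorem*{mainteoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\liegl}{\mathfrak{gl}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\liesp}{\mathfrak{sp}}
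\renewcommand{\phi}{\varphi}

\begin{document}

\title{Maximal monodromy of abelian curve coverings via Schiffer variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Spelta and Tamborini on the maximality
of the monodromy of families of cyclic coverings of curves. It rests on one local
computation with Schiffer variations, and uses no induction, no degeneration and no
previous maximality result. The proof applies to all abelian groups. When the base
curve has positive genus, it does not need the hypothesis of no repeating factors.
\end{abstract}

\maketitle

\section{Introduction}

\begin{say}
This paper gives a direct computation of the algebraic monodromy group of a family of
abelian coverings. Let $G$ be a finite abelian group, and let $\mathcal C\to B$ be the
family of all connected $G$-coverings $C\to C'=C/G$ of a given topological type. Write
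$g$ and $g'$ for the genera of $C$ and $C'$. Let $\Mon^0$ be the identity component of the
Zariski closure of the monodromy on $H^1(C,\QQ)$, and let $\Sp^G$ be the centralizer of
$G$ in $\Sp(H^1(C,\R))$. If $m_\chi$ is the multiplicity of the character $\chi$ in
$H^{1,0}(C)$, then
\begin{equation}\label{upper}
\Mon^0_\R\subseteq(\Sp^G)^{der}=
\prod_{\{\chi,\bar\chi\},\ \chi\neq\bar\chi}\SU(m_\chi,m_{\bar\chi})\times
\prod_{\chi=\bar\chi}\Sp(2m_\chi,\R).
\end{equation}
Call $\chi$ \emph{positive} if $m_\chi m_{\bar\chi}\neq0$, and let $(\Sp^G)^{pos}$ be the
product of the factors with $\chi$ positive.

Spelta and Tamborini \cite[Theorems A and 4.7]{ST} consider cyclic $G$ and families with
\emph{no repeating factors}: among the factors of $(\Sp^G)^{pos}$ with $\chi\ne1$, no
unitary group and no symplectic group occurs twice. They prove that \eqref{upper} is then an
equality if $g'\geq1$, and that $(\Sp^G)^{pos}\subseteq\Mon^0_\R$ for every $g'$. Their
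theorem is contained in the following two statements.

\begin{mainteoA}
For every family of abelian coverings as above with $g'\geq1$, we have
\[\Mon^0_\R=(\Sp^G)^{der}.\]
\end{mainteoA}

\begin{mainteoB}
Let $g'=0$, and assume that at most one pair $\{\chi,\bar\chi\}$ with $\chi\neq\bar\chi$
has $m_\chi=m_{\bar\chi}=1$. Then $(\Sp^G)^{pos}\subseteq\Mon^0_\R$.
\end{mainteoB}

(See Theorem \ref{main}.) The proof in \cite{ST} starts from Rohde's computation of the
monodromy of cyclic coverings of the line \cite{rohde}, and raises $g'$ by degenerating to
admissible coverings and comparing Prym varieties. We use none of these steps. Instead we
deform a smooth fibre by the Schiffer variation along the orbit of a point $p$, and observe
that the derivative of a holomorphic eigenform $\omega$ has a pole at $p$ exactly when
$\omega(p)\neq0$. This is used twice.
\begin{itemize}
\item The derivative of the period map lies in the Lie algebra of $\Mon^0$ and has rank one
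on each positive eigenspace. Hence each such eigenspace is irreducible, with group
$\operatorname{SL}$ or $\Sp$.
\item An isomorphism between two of these representations acts on holomorphic forms as
multiplication by a function $f$. Differentiating a form that vanishes at $p$ gives
$f'(p)=0$. So $f$ is constant and the two characters agree.
\end{itemize}
The second point excludes both unexpected symplectic forms and diagonal embeddings. It
requires eigenspaces of dimension at least three. Those of dimension two are told apart by
the divisors of their eigenforms. The only substantial results we quote for the proof are
the semisimplicity of monodromy and the theorem of the fixed part.
\end{say}

\begin{say}
The closest earlier method is that of Landesman, Litt and Sawin \cite{LLS}, who prove
maximality for any finite group when $g'$ is large ($g'\geq4$ for abelian groups). The ideas
of using the rank of the period map along Schiffer variations, and of recovering a
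representation of $G$ from the derivative of its period map, come from their paper. Their
reconstruction relies on a global generation theorem, which needs a bound on $g'$. Here it is
replaced by the few lines of Proposition \ref{rigid}, which hold in every genus. The Schiffer
variation is classical \cite{SS}, and its behaviour at a zero of a form is familiar from
isoperiodic deformations. Lemma \ref{rankone} is also well known.

Looijenga \cite{looijenga} treated unramified abelian coverings, with some exceptions for
$g'=2$, and also proved arithmeticity. For cyclic groups, see moreover Menet and Nguyen
\cite{MN} in genus zero, and Rains \cite{rains} for the monodromy on Tate modules. The
preprint \cite{OAI} announces the Hodge conjecture for powers of the Hodge-generic Jacobians
in these families, for all abelian $G$ and all $g'$. We know only its abstract, and it may
contain statements like Theorems A and B. We therefore claim no priority for their greater
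generality: the contribution of this paper is the proof.
\end{say}

\begin{say}
Section \ref{sec:prelim} fixes notation and collects the standard facts we need. Section
\ref{sec:schiffer} contains the local computation, and section \ref{sec:max} the proof of
Theorems A and B. Section \ref{sec:CO} records a consequence for the Coleman--Oort conjecture.
\end{say}

\section{Preliminaries on families of abelian coverings}\label{sec:prelim}

\begin{say}\label{family}
The base $B$ is a smooth connected quasi-projective variety, and every covering of the given
type occurs as a fibre. The group $\Mon^0$ does not change if we pass to a dense Zariski open
subset of $B$ or to a connected finite \'etale cover. So we may assume that the Zariski
closure of the monodromy is connected, that the branch points $P_1,\dots,P_r\in C'$ are
ordered, and, by generic smoothness, that every small $G$-equivariant deformation of a fibre
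is induced from $B$. We are free to choose a fibre $C$ for which $(C',P_1,\dots,P_r)$ is very
general.

Set $V=H^1(C,\C)$, with cup product $\langle\ ,\ \rangle$, and let $\liem\subseteq\liegl(V)$
be the Lie algebra of $\Mon^0_\C$. It is stable under complex conjugation and under parallel
transport. Let $V_\chi\subseteq V$ and $H_\chi\subseteq H^{1,0}(C)$ be the
$\chi$-eigenspaces, so that
\[V_\chi=H_\chi\oplus\overline{H_{\bar\chi}}.\]
The cup product identifies $V_{\bar\chi}$ with the dual $\liem$-module $V_\chi^*$, and
$\overline{H_{\bar\chi}}$ with the dual space of $H_{\bar\chi}$.
\end{say}

\begin{say}\label{CWsay}
A form in $H_\chi$ can be viewed as a multivalued form on $C'$. In a coordinate $x$ centred at
$P_i$ it reads $x^{-a_i}h(x)\,dx$, where $h$ is holomorphic and $a_i=a_i(\chi)\in[0,1)$ is
determined by $\chi$. The numbers $a_i(\chi)$ and $a_i(\bar\chi)$ either both vanish or add up
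to $1$. The Chevalley--Weil formula says that
\begin{equation}\label{CW}
m_1=g',\qquad m_\chi=g'-1+\sum_i a_i(\chi)\quad\text{for }\chi\neq1.
\end{equation}
If $g'\geq1$, it shows that $m_\chi$ and $m_{\bar\chi}$ vanish simultaneously. In that case
$(\Sp^G)^{pos}=(\Sp^G)^{der}$.
\end{say}

\begin{say}\label{facts}
We use three general facts. A \emph{tensor} means an element of some
$V^{\otimes k}\otimes(V^*)^{\otimes l}$.
\begin{enumerate}
\item[(i)] The group $\Mon^0$ is semisimple \cite[Corollaire 4.2.9]{hodge2}. This gives the
inclusion \eqref{upper}.
\item[(ii)] The Hodge components of a flat tensor defined on all of $B$ are again flat. This is
the theorem of the fixed part, \cite[\S4.1]{hodge2} or \cite[Theorem 7.22]{schmid}.
\item[(iii)] A reductive subgroup of $\GL(V)$ is the full stabilizer of the tensors that it
fixes \cite[Proposition 3.1]{hodgecycles}.
\end{enumerate}
\end{say}

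We also need a classical lemma (compare \cite[Theorem 1.5]{katz}), whose proof we include.

\begin{lemma}\label{rankone}
Let $\lieg\subseteq\liegl(W)$ be a complex semisimple Lie algebra which acts irreducibly on $W$
and contains an operator of rank one. Then $\lieg=\liesl(W)$, or $\lieg=\liesp(W)$ for some
symplectic form.
\end{lemma}

\begin{proof}
The operators of rank one form a closed subset of $\PP(\lieg)$, stable under the adjoint group.
By Borel's fixed point theorem, one of them, say $w\otimes\lambda\in W\otimes W^*$, is a highest
weight vector. Then $w$ and $\lambda$ are highest weight vectors of $W$ and $W^*$, and the sum
$\mu+\mu^*$ of their weights is the highest root of a simple ideal of $\lieg$. Since $W$ is
faithful, $\mu$ and $\mu^*$ are non-zero and dominant on every simple ideal. So $\lieg$ is
simple. By the tables in \cite{bourbaki}, the highest root is a fundamental weight except in
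type $A_n$, where it is $\varpi_1+\varpi_n$, and in type $C_n$, where it is $2\varpi_1$. Thus
$\lieg$ has one of these two types, and $W$ or $W^*$ is its standard representation.
\end{proof}

\section{A Schiffer variation and its period map}\label{sec:schiffer}

\begin{say}
Call $p\in C$ \emph{general} if it has trivial stabilizer and is not a common zero of any
non-zero space $H_\chi$. This excludes finitely many points. Given a general $p$, choose a
coordinate disc $\Delta=\{|z|<1\}$ centred at $p$ whose $G$-translates have disjoint closures.
For a form $\omega=h(z)\,dz$ we write $\omega(p)=h(0)$.

For small $t\in\C$, the map $w=z+t/z$ embeds the annulus $\frac12<|z|<1$ in the domain
$\Delta_t$ of the $w$-plane bounded by the image of the unit circle. Remove the disc
$|z|\leq\frac12$ from $C$, and attach $\Delta_t$ by this embedding. Doing the same at every
translate of $p$ gives a holomorphic family of $G$-curves $C_t$ with $C_0=C$, the
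\emph{Schiffer variation} along $Gp$.

The complement $C^\circ$ of the removed discs is contained in every $C_t$. For a family of forms
or functions on $C_t$, a dot denotes the derivative at $t=0$ of the restriction to $C^\circ$. If
$u_t(w)$ is holomorphic in $t$ and in $w\in\Delta_t$, the chain rule gives, on the annulus,
\begin{equation}\label{chain}
\dot u=\frac{d}{dt}\Big|_{t=0}u_t\Big(z+\frac tz\Big)
=\frac{u_0'(z)}{z}+(\text{a function holomorphic on }\Delta).
\end{equation}
We identify $H^1(C_t,\C)$ with $V$ by parallel transport.
\end{say}

\begin{lemma}\label{pole}
Let $\omega_t\in H_\chi(C_t)$ be a holomorphic family with $\omega_0=\omega$. Then $\dot\omega$
extends to a meromorphic $\chi$-eigenform on $C$, which is holomorphic outside $Gp$ and has
principal part $-\omega(p)z^{-2}dz$ at $p$. Its class in $V$ is the derivative of the class of
$\omega_t$. In particular, $\dot\omega\in H_\chi$ if $\omega(p)=0$.
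\end{lemma}

\begin{proof}
Apply \eqref{chain} to a primitive $u_t$ of $\omega_t$ on $\Delta_t$, for which
$u_0'(0)=\omega(p)$, and use $G$-equivariance at the other points of $Gp$. For the cohomology
class, differentiate the periods of $\omega_t$ along cycles in $C^\circ$. These cycles generate
the homology of $C$.
\end{proof}

\begin{prop}\label{xi}
For each general $p$ there is an element $\xi_p\in\liem$ which kills $H^{0,1}(C)$, maps
$H^{1,0}(C)$ into $H^{0,1}(C)$, and satisfies
\begin{equation}\label{formula}
\langle\xi_p\omega,\eta\rangle=\omega(p)\,\eta(p)\qquad
\text{for all $\chi$ and all }\omega\in H_\chi,\ \eta\in H_{\bar\chi}.
\end{equation}
\end{prop}

\begin{proof}
Let $\xi\in\liegl(V)$ be the derivative of the period map of $C_t$ at $t=0$. It kills
$H^{0,1}(C)$ and sends $\omega\in H_\chi$ to the $(0,1)$-part of the class of $\dot\omega$. By
Riemann's bilinear relations, $\langle\xi\omega,\eta\rangle$ is $\pm2\pi i$ times the sum of the
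residues of $(\int\eta)\,\dot\omega$. By Lemma \ref{pole}, each point of $Gp$ contributes
$-\omega(p)\eta(p)$. So a non-zero multiple $\xi_p$ of $\xi$ satisfies \eqref{formula}.

By \ref{facts}(iii), to prove that $\xi\in\liem$ it suffices to show that $\xi$, acting as a
derivation, kills every tensor $\tau$ fixed by $\Mon^0$. Such a $\tau$ extends to a flat tensor on
$B$, and by \ref{facts}(ii) we may assume that it has a pure Hodge type $(a,b)$ everywhere. The
family $C_t$ is induced from $B$, and $\xi\tau$ is the $(a-1,b+1)$-component of the derivative of
$\tau$ along it. This derivative is zero.
\end{proof}

\begin{say}\label{props}
Let $\chi$ be positive. Formula \eqref{formula} has two consequences.
\begin{enumerate}
\item[(a)] The restriction of $\xi_p$ to $V_\chi$ has rank one. It kills a vector if and only if
the $(1,0)$-part of that vector vanishes at $p$.
\item[(b)] As $p$ runs through any infinite set of general points, the lines $\xi_pV_\chi$ span
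$\overline{H_{\bar\chi}}$. Indeed, a form in $H_{\bar\chi}$ orthogonal to all of them has
infinitely many zeros.
\end{enumerate}
The conjugate operators $\bar\xi_p$ also lie in $\liem$. They have the same properties with the
two summands of $V_\chi$ exchanged.
\end{say}

\section{Maximal monodromy}\label{sec:max}

We first show that the positive eigenspaces are irreducible, and then that they determine their
characters.

\begin{lemma}\label{irred}
If $\chi$ is positive, then $V_\chi$ is an irreducible $\liem$-module.
\end{lemma}

\begin{proof}
Let $U\subseteq V_\chi$ be a non-zero submodule. If some vector of $U$ has non-zero $(1,0)$-part,
then $U\supseteq\overline{H_{\bar\chi}}$ by \ref{props}(a) and (b). Likewise, if some vector of $U$
has non-zero $(0,1)$-part, then $U\supseteq H_\chi$. At least one of these cases occurs. Since both
summands are non-zero, each case implies the other.
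\end{proof}

\begin{lemma}\label{mult}
Let $\chi,\psi$ be positive, and let $\phi:V_\chi\to V_\psi$ be an isomorphism of
$\liem$-modules. Then $\phi(H_\chi)=H_\psi$, and there is a meromorphic function $f$ on $C$ such
that $\phi\omega=f\omega$ for all $\omega\in H_\chi$.
\end{lemma}

\begin{proof}
The spaces $H_\chi$ and $H_\psi$ are spanned by the images of the $\bar\xi_p$, which commute with
$\phi$. This gives the first claim. As $\phi$ commutes with $\xi_p$, it sends forms vanishing at a
general point $p$ to forms vanishing at $p$, by \ref{props}(a). Fix $0\neq\alpha\in H_\chi$.
Applying this to $\alpha(p)\omega-\omega(p)\alpha$, we get
$\alpha(p)\,(\phi\omega)(p)=\omega(p)\,(\phi\alpha)(p)$ for all general $p$. So
$f=\phi\alpha/\alpha$ works.
\end{proof}

\begin{prop}\label{rigid}
Let $\chi,\psi$ be positive. If $V_\chi$ and $V_\psi$ are isomorphic $\liem$-modules of dimension
at least $3$, then $\chi=\psi$.
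\end{prop}

\begin{proof}
Let $\phi:V_\chi\to V_\psi$ be an isomorphism. Replacing $\chi,\psi,\phi$ by their conjugates if
necessary, we may assume $m_\chi\geq2$. Let $p$ be general. Choose non-zero forms
$\omega,\alpha\in H_\chi$ with $\omega(p)=0$ and $\alpha(p)\neq0$, and take $\Delta$ so small that
$\alpha$ has no zero on its closure. Extend them to holomorphic families
$\omega_t,\alpha_t\in H_\chi(C_t)$.

Lemma \ref{mult} applies on every $C_t$, with the same $\phi$. So $\sigma_t=\phi\omega_t$ is a
holomorphic family of forms in $H_\psi(C_t)$, and $\sigma_t=f_t\omega_t$, where
$f_t=\phi\alpha_t/\alpha_t$ is holomorphic on $\Delta_t$ and $f_0=f$. Differentiating gives
\[\dot\sigma=\dot f\omega+f\dot\omega.\]
On the other hand, both $\omega$ and $\sigma_0$ vanish at $p$. By Lemma \ref{pole}, the forms
$\dot\omega$ and $\dot\sigma$ lie in $H_\chi$ and $H_\psi$, and their classes correspond under
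$\phi$. Hence
\[\dot\sigma=\phi\dot\omega=f\dot\omega.\]
Thus $\dot f=0$. By \eqref{chain}, $f'(z)/z$ is then holomorphic on $\Delta$, that is, $df$
vanishes at $p$. As $p$ was any general point, $f$ is constant. So $H_\psi=H_\chi\neq0$, and
$\psi=\chi$.
\end{proof}

In dimension two the $\liem$-modules $V_\chi$ and $V_{\bar\chi}$ are always isomorphic, so only the
pair $\{\chi,\bar\chi\}$ can be recovered.

\begin{prop}\label{two}
Let $\chi,\psi$ be positive, and suppose that $V_\chi$ and $V_\psi$ are isomorphic
$\liem$-modules of dimension $2$. If $g'\geq1$, or if $\psi=\bar\psi$, then
$\psi\in\{\chi,\bar\chi\}$.
\end{prop}

\begin{proof}
We work on a very general fibre and put $d=|G|$. For $\rho\in\{\chi,\bar\chi,\psi,\bar\psi\}$, let
$\omega_\rho$ span $H_\rho$. Then $\omega_\rho^d$ descends to a meromorphic $d$-differential on
$C'$. Consider the $\QQ$-divisor
\[D_\rho=\tfrac1d\operatorname{div}(\omega_\rho^d)=Z_\rho-\sum_i a_i(\rho)P_i\]
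of degree $2g'-2$, where $Z_\rho$ is integral and effective. The divisor $D_\rho$ determines
$\omega_\rho$ up to a scalar, so it determines $\rho$. If $\rho=1$, then $g'=1$ and $Z_\rho=0$.
Otherwise \eqref{CW} gives $\sum a_i(\rho)=\sum a_i(\bar\rho)=2-g'$. Then $g'\leq2$, exactly
$4-2g'$ of the $a_i(\rho)$ are non-zero, and $\deg Z_\rho=g'$.

By \eqref{formula} we have $\xi_p\omega_\rho=\omega_\rho(p)\,\omega_{\bar\rho}(p)\,e_\rho$, for a
non-zero vector $e_\rho$ independent of $p$. An isomorphism $V_\chi\to V_\psi$ commutes with
$\xi_p$ and sends $\omega_\chi$ to a multiple of $\omega_\psi$. Therefore
$\omega_\chi\omega_{\bar\chi}$ and $\omega_\psi\omega_{\bar\psi}$ are proportional, that is,
\begin{equation}\label{div}
D_\chi+D_{\bar\chi}=D_\psi+D_{\bar\psi}.
\end{equation}
We must deduce that $D_\psi$ equals $D_\chi$ or $D_{\bar\chi}$.

\smallskip
\emph{Case $g'=1$.} Each $dD_\rho$ is principal. Since the fibre is very general, no non-zero
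principal divisor is supported on the $P_i$. For $\rho\neq1$ we have $D_\rho\ne0$, so the point
$Z_\rho$ is not one of the $P_i$. Now \eqref{div} gives
$Z_\chi+Z_{\bar\chi}=Z_\psi+Z_{\bar\psi}$, and after possibly exchanging $\chi$ and $\bar\chi$ we
have $Z_\psi=Z_\chi$. Then $d(D_\psi-D_\chi)$ is principal and supported on the $P_i$, hence zero.

\smallskip
\emph{Case $g'=2$.} Let $\iota$ be the hyperelliptic involution of $C'$. Each $D_\rho$ is effective
of degree $2$. It is not canonical, because $\omega_\rho$ is not pulled back from $C'$. The divisor
\eqref{div} is bicanonical, so it has the form $x+\iota x+y+\iota y$. We may name the points so
that $D_\chi=x+y$ and $D_{\bar\chi}=\iota x+\iota y$.

Suppose that $D_\psi$ is neither of these. Up to exchanging $x$ and $y$, we then have
$D_\psi=x+\iota y$ with $\iota y\neq y$. The function $u=(\omega_\chi/\omega_\psi)^d$ on $C'$ has
divisor $d(y-\iota y)$, and we scale it so that $u\circ\iota=1/u$. By Riemann--Hurwitz, $u$ has at
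most four branch values other than $0$ and $\infty$, and they are permuted by $c\mapsto1/c$. So
$C'$ is a cover of $\PP^1$ of degree $d$, unbranched outside a set
$\{0,\infty,\pm1,c_1^{\pm1},c_2^{\pm1}\}$. Such covers depend on at most two parameters, whereas
curves of genus $2$ have three moduli. This contradicts the choice of the fibre. (The fact just
proved about general curves of genus $2$ is known; compare \cite[\S7]{PS}.)

\smallskip
\emph{Case $g'=0$ and $\psi=\bar\psi$.} By \eqref{div}, the numbers $a_i(\chi)$ and $a_i(\psi)$ are
non-zero at the same four points, say $(P_1,P_2,P_3,P_4)=(0,1,\infty,s)$. We may take
\[\omega_\rho=x^{-a_1}(x-1)^{-a_2}(x-s)^{-a_4}\,dx,\qquad a_i=a_i(\rho).\]
As functions of $s$, the periods of this form satisfy the hypergeometric equation with exponent
differences $1-a_i-a_4$, for $i=1,2,3$. The Schwarzian derivative of the ratio of two independent
solutions determines these differences up to sign; see \cite[Chapters III and IV]{yoshida} for both
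classical facts. The period ratio is the point $H_\rho\in\PP(V_\rho)$, which is non-constant by
\ref{props}(a). By Lemma \ref{mult} it is the same for $\chi$ and for $\psi$, in suitable flat
bases. For $\psi$ all four $a_i$ equal $\frac12$, so the exponent differences vanish. Hence
$a_i(\chi)+a_4(\chi)=1$ for $i=1,2,3$. As $\sum a_i(\chi)=2$, all four $a_i(\chi)$ equal
$\frac12$, and $D_\chi=D_\psi$.
\end{proof}

We can now prove Theorems A and B together.

\begin{teo}\label{main}
Let $G$ be a finite abelian group. If $g'=0$, assume that at most one pair $\{\chi,\bar\chi\}$ with
$\chi\neq\bar\chi$ has $m_\chi=m_{\bar\chi}=1$. Then $(\Sp^G)^{pos}\subseteq\Mon^0_\R$. If
$g'\geq1$, then $\Mon^0_\R=(\Sp^G)^{der}$.
\end{teo}

\begin{proof}
Let $\chi$ be positive. By \ref{props}(a) and Lemmas \ref{irred} and \ref{rankone}, the image
$\liem_\chi$ of $\liem$ in $\liegl(V_\chi)$ is special linear or symplectic. If $\chi=\bar\chi$, it
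preserves the cup product on $V_\chi$, so $\liem_\chi=\liesp(V_\chi)$. If $\chi\neq\bar\chi$, then
$\liem_\chi=\liesl(V_\chi)$. Indeed, the two possibilities coincide in dimension $2$. In higher
dimension an invariant symplectic form would give $V_\chi\cong V_\chi^*\cong V_{\bar\chi}$,
contradicting Proposition \ref{rigid}.

Since $\liem$ is semisimple and $\liem_\chi$ is simple, exactly one simple ideal $\liea_\chi$ of
$\liem$ acts non-trivially on $V_\chi$, and it maps isomorphically onto $\liem_\chi$. We claim that
$\liea_\chi$ kills $V_\psi$ for every $\psi\notin\{\chi,\bar\chi\}$.

If $\psi$ is not positive, then $\xi_p$ kills $V_\psi$. The annihilator of $V_\psi$ is thus an ideal
of $\liem$ which acts non-trivially on $V_\chi$, so it contains $\liea_\chi$. If $\psi$ is positive
and the claim fails, then $\liea_\psi=\liea_\chi$. The non-trivial representations of least
dimension of $\liesl_n$ or $\liesp_{2n}$ are the standard one and its dual. So $V_\psi$ is
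isomorphic to $V_\chi$ or to $V_{\bar\chi}$ as an $\liem$-module. In dimension at least $3$ this
contradicts Proposition \ref{rigid}. In dimension $2$ it contradicts Proposition \ref{two}, because
for $g'=0$ our assumption forces one of $\chi,\psi$ to be self-conjugate.

By the claim, $\liea_\chi$ is the complexified Lie algebra of the factor of \eqref{upper} indexed by
$\chi$. These factors are connected, so $(\Sp^G)^{pos}\subseteq\Mon^0_\R$. For $g'\geq1$ we have
$(\Sp^G)^{pos}=(\Sp^G)^{der}$ by \ref{CWsay}, and \eqref{upper} is an equality.
\end{proof}

\begin{remark}
Some assumption is needed when $g'=0$. Consider the family
\[y^8=(x-P_1)(x-P_2)^3(x-P_3)^5(x-P_4)^7.\]
The involution of $\PP^1$ that exchanges $P_1$ with $P_2$ and $P_3$ with $P_4$ multiplies the
exponents by $3$ modulo $8$. It therefore lifts to every fibre, and a lift carries $V_\chi$ to
$V_{\chi^3}$. For faithful $\chi$ this links two distinct factors $\SU(1,1)$ of \eqref{upper}.
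\end{remark}

\section{The Coleman--Oort conjecture}\label{sec:CO}

According to this conjecture, for large $g$ no special subvariety of $\mathcal A_g$ of positive
dimension lies generically in the Torelli locus. Special subvarieties are totally geodesic. Let
$\mathsf Z\subseteq\mathcal A_g$ be the closure of the locus of the Jacobians of our family. Since
Theorem A has no hypothesis on the factors, the argument of \cite[Proposition 5.4]{ST} applies to
all abelian coverings with $g'\geq1$.

\begin{cor}
Let $G$ be abelian, $g'\geq1$ and $g\geq2$. If $\mathsf Z$ is totally geodesic, then the family is
one of the six found in \cite{fpp}. In particular $g'=1$ and $g\leq4$.
\end{cor}

\begin{proof}
The smallest totally geodesic subvariety containing $\mathsf Z$ is uniformized by the symmetric space
of $\Mon^0_\R$ \cite{moonen}. By Theorem A its dimension is $\dim(S^2H^0(C,K_C))^G$. If $\mathsf Z$
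is totally geodesic, this number equals $\dim\mathsf Z=3g'-3+r>0$. By \cite[Theorem 1.1]{fgs}, the
only positive-dimensional families of Galois coverings with $g'\geq1$ satisfying this equality are the
six of \cite{fpp}, and they have $g'=1$ and $g\leq4$.
\end{proof}

\end{document}
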